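# The Monotone Approach to $5\pi/18$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n$ be the probability that an evolving random multigraph on $n$ vertices never has two components with more edges than vertices. Janson, Knuth, Łuczak, and Pittel proved that $P_n\to5\pi/18$, and asked for a proof that $P_n$ is strictly decreasing. We prove this for every $n$, and show that the number of such components created during the evolution is stochastically increasing in $n$. The difference $P_n-5\pi/18$ is asymptotic to $cn^{-1/3}$, where $c=12^{1/3}\pi/\bigl(72\,\Gamma(2/3)\bigr)\approx0.0738$. For simple graphs the corresponding probability exceeds $5\pi/18$ for all $n$, decreases strictly for all large $n$, and has an error term asymptotic to $7cn^{-1/3}$. The proofs rest on an exact description of the creations in terms of balls and urns. It also shows that the limiting evolution of the complex components is not the Markov chain it was thought to be.

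**0. Introduction.** Suppose that edges arrive at random, one at a time, on $n$ vertices. Erdős and Rényi [7] found that a giant component forms when about $\frac12n$ edges have arrived. At about the same time the first *complex* component appears, that is, the first with more edges than vertices. Janson, Knuth, Łuczak, and Pittel [9, Theorem 15] proved that, with probability tending to $5\pi/18$, there is never a second one. Let $P_n$ be the probability of this event when loops and repeated edges are allowed, and $\widehat P_n$ the probability when they are not.

The theorem in [9] gives no rate of convergence, and says nothing about any particular $n$. Its authors noticed that $P_n$ seems to decrease strictly, and they posed this as an open problem [9, §29]. Their Theorem 11 is a monotonicity result for a single transition, starting from a multigraph with a 3-regular kernel. Janson [8] studied the number of complex components created by means of its moments. Much more has since been learned about the critical window, including its scaling limits [1, 2] and the limiting probability of planarity [13], but the monotonicity and the rate appear to have remained open.

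We shall prove that
$$1=P_1>P_2>P_3>\cdots>\frac{5\pi}{18},\qquad \widehat P_n\ge P_n,$$
and that
$$P_n-\frac{5\pi}{18}\sim\frac{c}{n^{1/3}},\qquad \widehat P_n-\frac{5\pi}{18}\sim\frac{7c}{n^{1/3}},\qquad c=\frac{12^{1/3}\pi}{72\,\Gamma(2/3)}.\tag{0.1}$$

The main idea is to run the evolution backward, because the backward transitions do not depend on $n$. Section 1 gives the definitions, and section 2 derives the urn model. Sections 3 and 4 prove the inequalities needed to compare two backward evolutions, and section 5 makes the comparison. Sections 6 and 7 establish (0.1), and show that $\widehat P_n$ is eventually decreasing. Section 8 corrects Theorems 10 and 16 of [9], neither of which is used here. Section 9 lists some questions that remain.

**1. Births.** The *multigraph process* adds edges $\langle x,y\rangle$ whose endpoints are independent and uniform in $\{1,\dots,n\}$. The *graph process* is obtained from it by ignoring loops and repeated edges. The *excess* of a multigraph is the number of edges minus the number of vertices in its complex components. Its *core* is what remains when vertices of degree at most 1 are deleted repeatedly.

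A new edge is a *birth* if its component is complex although neither endpoint was in a complex component before. Equivalently, the edge lies in the core of a component of excess 1. The components created by different births have disjoint vertex sets. Let $X_n$ and $\widehat X_n$ be the total numbers of births in the two processes. Then
$$P_n=\Pr(X_n=1),\qquad \widehat P_n=\Pr(\widehat X_n\le1),\qquad \widehat X_n\le X_n.\tag{1.1}$$
The inequality holds because every component born in the graph contains the vertex set of one born in the multigraph.

Each edge raises the excess by 0 or 1. Let $B_r=1$ if the edge that raises it to $r$ is a birth, and $B_r=0$ otherwise. Thus $X_n=\sum_rB_r$.

A third process will help us pass from multigraphs to graphs. In the *flagged process* the endpoints are uniform in $\{0,1,\dots,n\}$, and each occurrence of 0 is replaced by a new vertex of degree 1, called a *flag*. The other vertices are *ordinary*. When we speak of cores, excess, or complex components, a flag is deemed to have carried a loop from the beginning. That loop is not otherwise counted as an edge. In this process *we count a birth only if its component has at most one flag*. Let $X_n^*$ be the number of such births, and $P_n^*=\Pr(X_n^*=1)$.

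**2. Balls and urns.** The *history* of a multigraph with linearly ordered edges records, for each increase of the excess, whether it was a birth and what the excesses of the complex components then were. The following operations leave the history unchanged:

- deleting an ordinary vertex of degree 1 with its edge;
- splicing together the two edges at an ordinary vertex of degree 2, the new edge taking the place of the later one in the order;
- deleting a component that is not complex.

Indeed, at each moment the first two operations affect only an isolated vertex, a pendant edge, or a subdivision.

A *configuration* is a set of $M$ half-edges, with $M$ even, partitioned into flags and ordinary vertices of degree at least 3. A *random pairing* of it is a uniformly random perfect matching of the half-edges, as in Bollobás [3], with the edges placed in uniformly random order. A *half-step* deletes a uniformly random half-edge. If that half-edge belongs to a flag or to a vertex of degree 3, the whole vertex is deleted with it.

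It is well known that pruning and splicing preserve uniformity of the matching (see [12] and [5, Lemma 2.1]). We need a version that keeps track of the order and of births.

**Lemma 1.** *Delete the last edge of a random pairing, and simplify the result by the operations above. Then the configuration undergoes two successive half-steps. Given the two half-edges chosen, the probability that the deleted edge was a birth is as follows, and it is zero in all other cases.*

| first half-edge | second half-edge | probability |
|---|---|---|
| at a vertex of degree 3 | at another vertex of degree 3 | $5/\bigl((M-1)(M-5)\bigr)$ |
| at a vertex of degree 4 | at the same vertex | $1/(M-3)$ |
| at a flag | at a vertex of degree 3 | $1/(M-3)$ |
| at a vertex of degree 3 | at a flag | $3/(M-1)$ |

*Given these half-edges and the birth indicator, what remains is a random pairing of the new configuration.*

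*Proof.* Let $h$ be a random end of the last edge. It is uniform and independent of the matching. Let $h'$ be its partner, with one exception: If the last edge is a loop at a vertex of degree 3, the third edge there must be pruned, and we let $h'$ be the far end of that edge. In either case, deletion and simplification amount to removing $h$ and then $h'$, suppressing any ordinary vertex left with degree 2.

The construction of $h'$ commutes with permutations of the half-edges that survive the first half-step. Hence $h'$ is uniform among them.

The last edge lies in a component of excess 1 if and only if the half-edges removed in the two half-steps make up whole vertices and are matched among themselves. Since components with two flags are not counted, this leaves the four cases listed. In the second and third, two specified half-edges must be partners. In the first, two specified vertices of degree 3 form a component with probability $15/\bigl((M-1)(M-3)(M-5)\bigr)$, and we divide by the probability $3/(M-3)$ that $h'$ is at the second vertex. In the fourth we similarly divide $3/\bigl((M-1)(M-3)\bigr)$ by $1/(M-3)$.

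Finally, a permutation of the half-edges surviving both half-steps changes neither $h$, nor $h'$, nor the birth indicator. These permutations act transitively on the possible ordered matchings that remain. ∎

Now throw balls independently and uniformly into $n$ urns. Call a ball *surplus* if its urn already holds at least two balls. Group the surplus balls into consecutive pairs, and let $M_r$ be the number of balls in urns that hold at least three, just after the $r$th pair. Define
$$\xi_r=\begin{cases}5/\bigl((M_r-1)(M_r-5)\bigr),&\text{if both balls of that pair are third in their urns;}\\ 1/(M_r-3),&\text{if they are the third and fourth balls of one urn;}\\ 0,&\text{otherwise.}\end{cases}\tag{2.1}$$
For the flagged process add an urn 0, all of whose balls are surplus and are counted in $M_r$. Then put also $\xi_r=1/(M_r-3)$ if the pair is a third ball of an ordinary urn followed by a ball in urn 0, and $\xi_r=3/(M_r-1)$ if these come in the opposite order.

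**Theorem 1.** *For every $n$, the sequence $(B_1,B_2,\dots)$ is distributed as a sequence of Bernoulli variables that, given the urn process, are independent with means $\xi_1,\xi_2,\dots$.*

*Proof.* After $m$ edges, the degrees are the occupancy numbers of $2m$ balls. With probability tending to 1 as $m\to\infty$, all ordinary degrees are at least 3. Given such degrees, the multigraph is a random pairing. Apply Lemma 1 repeatedly.

On the other hand, take the $2m$ balls out in reverse order. The next surplus ball removed comes from urn 0 or from an urn with at least three balls, with probability proportional to its content. This is the rule for a half-step, so the two backward processes agree. Now let $m\to\infty$. ∎

Treating the deletion of half-edges as a death process in urns is a device of Janson and Luczak [10].

For example, when $n=2$ and $r\ge2$ we have $\mathrm E\,\xi_r=(2r+2)/4^{r+2}$. These terms sum to $5/144$, so $P_2=139/144$. When $n$ is large, the early surplus balls are likely all to be third balls. In that case $M_r=6r$, and $\xi_r$ equals
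$$b_r=\frac5{(6r-1)(6r-5)}.$$
Let $X_\infty$ be a sum of independent Bernoulli variables with means $b_1,b_2,\dots$. This is the limit found in [9, (27.15)], and
$$\Pr(X_\infty=1)=\prod_{r\ge2}\frac{r(r-1)}{(r-\frac16)(r-\frac56)}=\frac{5\pi}{18}.\tag{2.2}$$

**3. A concavity property.** There are no flags in this section or the next two. For $1\le\nu\le k$, let $M=k+2\nu$ and
$$A(k,\nu)=[z^k]\Bigl(\frac z{3!}+\frac{z^2}{4!}+\cdots\Bigr)^\nu.$$
There are $M!\,A(k,\nu)$ words of length $M$ on $\nu$ letters in which every letter occurs at least three times. A random configuration is *in state* $(k,\nu)$ if its degrees are the letter counts of a uniformly random word of this kind. When $k$ is even, its pairings have excess $k/2$.

We can perform a half-step by deleting the last letter of the word, together with its other occurrences if there are only two. This gives
$$M\,A(k,\nu)=\nu\bigl(A(k-1,\nu)+\tfrac12A(k-1,\nu-1)\bigr).\tag{3.1}$$
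Given the letter and the positions deleted, the remaining word is uniform. So a half-step either *loses* a vertex and leads to state $(k-1,\nu-1)$, or *keeps* them all and leads to state $(k-1,\nu)$. The odds are $1:x(k,\nu)$, where
$$x(k,\nu)=\frac{2A(k-1,\nu)}{A(k-1,\nu-1)}.$$
Here $x(k,k)=0$, and $x(k,1)=\infty$ for $k\ge2$.

The numbers $M!\,A(k,\nu)/\nu!$ are log-concave in $\nu$, as conjectured by Deb and Sokal [6] and proved by Chen and Wang [4]. We need a differently weighted inequality. The proof follows the inductive pattern of Kurtz [11] and Sagan [14].

**Lemma 2.** *For fixed $k$, the quantity*
$$y(k,\nu)=\frac{\nu^2\,x(k,\nu)}{(k-\nu)(k+2\nu)}$$
*is nonincreasing for $2\le\nu\le k-1$, and it exceeds $\frac49$ there.*

*Proof.* When $\nu=k-1$ we have $x=4/\bigl(3(\nu-1)\bigr)$ and $y=4\nu^2/(9\nu^2-6\nu-3)>\frac49$. Put
$$L_k(\nu)=\frac{(k-\nu)!\;\nu!^2}{(k+2\nu+1)!!}\,A(k,\nu)\qquad(1\le\nu\le k),$$
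and $L_k(\nu)=0$ for other $\nu$. Since $y(k,\nu)=2L_{k-1}(\nu)/L_{k-1}(\nu-1)$, it suffices to prove that each $L_k$ is log-concave. This is trivial for $k\le2$. By (3.1),
$$L_k(\nu)=f(\nu)\Bigl((k-\nu)M\,L_{k-1}(\nu)+\tfrac12\nu^2L_{k-1}(\nu-1)\Bigr),\qquad f(\nu)=\frac{\nu\,(M-2)!!}{M\,(M+1)!!}.$$

Fix $2\le\nu\le k-1$ and let $\gamma=L_{k-1}(\nu-1)/L_{k-1}(\nu)$. By induction, $L_{k-1}(\nu+i)\le\gamma^{-i}L_{k-1}(\nu)$ for all $i$, with equality for $i=0,-1$. So we need only show that
$$\frac{f(\nu-1)f(\nu+1)}{f(\nu)^2}\cdot\frac{h(-1)h(1)}{h(0)^2}\le1,\tag{3.2}$$
where
$$h(i)=(k-\nu-i)(M+2i)+\tfrac12\gamma(\nu+i)^2=h_0+h_1i+h_2i^2.$$

Let $s=(k-\nu)/\nu$, $t=(2+s)/(3+2s)$, and $\epsilon=\nu^{-2}$. Each of the two summands of $h$ satisfies the linear relation
$$h_2=-\frac{\epsilon}{3+2s}\,h_0+\frac t\nu\,h_1,$$
and therefore so does $h$. Maximizing $h(-1)h(1)=(h_0+h_2)^2-h_1^2$ over $h_1$, we find
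$$\frac{h(-1)h(1)}{h(0)^2}\le\frac{\bigl(1-\epsilon/(3+2s)\bigr)^2}{1-t^2\epsilon}.$$
The other factor of (3.2) is
$$(1-\epsilon)\,\frac{M^2}{M^2-4}\cdot\frac{M(M+1)}{(M+3)(M-2)}\le\frac{1-\epsilon}{(1-4/M^2)(1-6/M^2)},$$
and $M^{-2}=\epsilon/(3+s)^2$. Taking logarithms and expanding in powers of $\epsilon$, we see that (3.2) follows from
$$1+\frac2{(3+2s)^p}\ge t^{2p}+\frac{4^p+6^p}{(3+s)^{2p}}\qquad(p=1,2,\dots).$$
For $p\ge2$ the right side is at most $68/81$. For $p=1$ the inequality says that $(11+12s+3s^2)(3+s)^2\ge10(3+2s)^2$, which holds coefficient by coefficient. ∎

**4. The chance of a birth.** Let $k=2r\ge4$, and let $b(k,\nu)$ be the probability that the last edge of a random pairing in state $(k,\nu)$ is a birth. Clearly $b(k,k)=b_r$.

In state $(k,k-1)$ one vertex has degree 4, the others have degree 3, and $M=6r-2$. Lemma 1 gives
$$b(k,k-1)=\frac{(M-4)(M-7)}{M(M-3)}\cdot\frac5{(M-1)(M-5)}+\frac{12}{M(M-1)(M-3)}.$$
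Hence
$$\Delta_r=b_r-b(k,k-1)=\frac{4(2M+5)(M-4)}{(M+1)M(M-1)(M-3)(M-5)}>0.\tag{4.1}$$

For general $2\le\nu\le k-1$, with $M=k+2\nu$, put
$$U=\frac{M-5}{\nu-1}\,x(k-1,\nu-1),\qquad V=\frac{M-3}{\nu}\,x(k-1,\nu).$$
Two applications of (3.1) show that the outcomes lose–lose, lose–keep, keep–lose, and keep–keep have probabilities proportional to
$$(M-1)(M-5),\qquad(\nu-1)(M-1)U,\qquad\nu(M-3)U,\qquad\nu^2UV.\tag{4.2}$$
When $\nu=2$, all formulas are read as limits with $U\to\infty$.

If a half-step keeps all vertices, the deleted letter is uniform and independent of the remaining word. So in the third outcome both half-steps hit the same vertex with probability $1/\nu$. By Lemma 1, births account for weight 5 in the first outcome and weight $U$ in the third. Also, conditioning on the birth indicator leaves the remaining word uniform, so the successive states and birth indicators form a Markov chain. Dividing the total weight by $5+U$, we obtain
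$$\frac1{b(k,\nu)}=\frac{(M-1)(M-5)}5+\frac{UH}{5+U},\qquad H=\nu^2V+2\nu(M-2)-\frac{M(M-1)}5.\tag{4.3}$$

**Lemma 3.** *We have $b(k,\nu)<b(k,\nu+1)$ for all even $k\ge4$ and $1\le\nu<k$.*

*Proof.* Since $b(k,1)=0<b(k,2)$, and since (4.1) holds, we may assume that $2\le\nu\le k-2$. Put $j=k-\nu-1\ge1$, so that $M=3\nu+j+1$. When $\nu$ increases by 1, the triple $(M,U,V)$ becomes $(M+2,V,W)$, where $W=(M-1)\,x(k-1,\nu+1)/(\nu+1)$. Define
$$\Theta=\nu^2V-(\nu+1)^2W-10\nu-2j,\qquad J=4(M-2)-\Theta V.$$
Subtracting two instances of (4.3) gives
$$(5+V)\Bigl(\frac1{b(k,\nu)}-\frac1{b(k,\nu+1)}\Bigr)=\frac{5(U-V)H}{5+U}-J.$$
Thus we must prove that $5H>J$ when $\nu=2$, and that
$$(U-V)(5H-J)>(5+V)J\qquad\text{when }\nu\ge3.\tag{4.4}$$

Let $y=y(k-1,\nu)>\frac49$. By Lemma 2,
$$U\ge y\frac{(j+1)(M-3)(M-5)}{(\nu-1)^3},\quad V=y\frac{j(M-1)(M-3)}{\nu^3},\quad W\le y\frac{(j-1)(M+1)(M-1)}{(\nu+1)^3}.\tag{4.5}$$
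Since $(M-1)(M-3)\ge5\nu j$, we have $\nu^2V>2j^2$. Moreover,
$$\begin{aligned}\Theta&\ge\frac49(3\nu+j)\Bigl(3-\frac1\nu+\frac{(j-1)^2}{\nu(\nu+1)}\Bigr)-10\nu-2j\\ &\ge-6\nu-\frac{20}9-\frac89(j-1)+\frac{4(j-1)^2}{3(\nu+1)}.\end{aligned}\tag{4.6}$$
Minimizing over $j$ yields
$$\Theta\ge-\frac{166\nu+64}{27}\ge-\frac{19\nu+6}3.\tag{4.7}$$

Put $\eta=4\nu(\nu-1)$. Direct substitution shows that
$$5H-J-\eta(5+V)=(\nu^2+4\nu+\Theta)V+G,\tag{4.8}$$
where
$$G=(\nu-1)(\nu-4)+(4\nu-5)j-j^2>-j^2.$$
If $\nu=2$, then $5H-J=(20+\Theta)V+G+40>4V-j^2>0$, as required.

Now let $\nu\ge3$. We claim that (4.8) is nonnegative. The coefficient of $V$ is nonnegative by (4.7). The function $G$ is concave in $j$, with positive values $\nu^2-\nu-2$ at $j=1$ and $5\nu^2-15\nu+4$ at $j=2\nu$. This settles the range $j\le2\nu$. If $j>2\nu$, the last term of (4.6) is at least $2(j-1)$, so $\Theta\ge-5\nu$. Then (4.8) is at least $\frac23\nu^2V-j^2>0$.

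Next, (4.5) and $M\ge3\nu+2$ give
$$U\ge\Bigl(1+\frac1j\Bigr)\rho V,\qquad\rho=\frac{3\nu^3}{(3\nu+1)(\nu-1)^2}>1.$$
We have
$$\eta(\rho-1)=\frac{4\nu(5\nu^2-\nu-1)}{(3\nu+1)(\nu-1)}>\frac{19\nu+6}3\ge-\Theta.$$
In particular $\eta\rho>4\nu^2$, so (4.5) implies $\eta\rho V/j>\frac{16}3(M-3)>4(M-2)$. Therefore
$$\eta(U-V)\ge\eta(\rho-1)V+\eta\rho V/j>J.$$
Together with $5H-J\ge\eta(5+V)$ and $U>V$, this proves (4.4). ∎

**5. Proof of monotonicity.** We can now compare multigraphs that have different numbers of vertices.

**Theorem 2.** *For all $n\ge1$ and all $l$,*
$$\Pr(X_n>l)\le\Pr(X_{n+1}>l)\le\Pr(X_\infty>l).$$
*Moreover, $\widehat P_n\ge P_n>P_{n+1}>5\pi/18$.*

*Proof.* Let $k\ge4$ be even. We first couple one backward step from $(k,\nu)$, the lower chain, with one from $(k,\nu+1)$, the upper chain. We want the upper chain to end with at least as many vertices, and to have a birth whenever the lower one does.

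The upper chain always retains at least $\nu-1$ vertices, and a birth always loses a vertex. So the order of the vertex counts is in danger only when the lower chain loses none and the upper chain loses two. Put
$$\alpha=\frac1{1+x(k,\nu)},\qquad\beta=\frac1{1+x(k-1,\nu)}.$$
The lower chain loses no vertex with probability $p_0=(1-\alpha)(1-\beta)$. The upper chain loses two with probability at most $\beta$. We claim that
$$p_0=0\qquad\text{or}\qquad p_0+b(k,\nu)\le1-\beta.\tag{5.1}$$
The first alternative holds if $\nu=k-1$, and the second if $\nu=1$. In the other cases Lemma 2 gives $x(k-1,\nu)>4/(3\nu)$, and (4.2) gives
$$\frac{b(k,\nu)}\alpha=\frac{5+U}{(M-1)\bigl(M-5+(\nu-1)U\bigr)}\le\frac5{3(M-1)}\le\frac5{9\nu+3}<\frac4{3\nu+4}<1-\beta.$$
This proves (5.1).

By Lemma 3 we can match all lower births with upper births. By (5.1), the unmatched upper outcomes that lose at most one vertex still have mass at least $p_0$. Match the lower outcomes that lose no vertex with these, and match the rest arbitrarily.

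Composing such couplings handles any two states $(k,\nu)$ and $(k,\nu')$ with $\nu\le\nu'$. Iterate down to $k=2$, where the last edge is always a birth. It follows that the number $Y(R,\nu)$ of births in a random pairing in state $(2R,\nu)$ is stochastically increasing in $\nu$.

The multigraph process after $R+n$ edges, conditioned to have minimum degree at least 3, is a random pairing in state $(2R,n)$. Hence $Y(R,n)\to X_n$ in distribution as $R\to\infty$. Also $Y(R,2R)$ is a sum of independent Bernoulli variables with means $b_1,\dots,b_R$. This proves the first assertion.

For strictness, let $p(r,\nu)=\Pr\bigl(Y(r,\nu)=1\bigr)$. This is always positive, since $b(2r,\nu)\le b_r<1$ for $r\ge2$. By Lemma 3, there is positive probability that only the upper chain has a birth in the first coupled step. Hence $p(r,n)>p(r,n+1)$ for $r>n$.

For fixed $\nu$, Lemma 2 shows that a half-step loses a vertex with probability $O(k^{-2})$. So we can fix $r>n$ such that, for every $R\ge r$, the coupled chains from $(2R,n)$ and $(2R,n+1)$ both reach excess $r$ without loss with probability at least $\frac12$. Letting $R\to\infty$, we get
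$$P_n-P_{n+1}\ge\tfrac12\bigl(p(r,n)-p(r,n+1)\bigr)>0.$$
The remaining inequalities follow from (1.1) and (2.2). ∎

**6. The rate of convergence.** We return to the urns, with or without urn 0. Call a surplus ball a *defect* unless it is the third ball of an ordinary urn. Let $D_r$ be the number of defects among the first $2r$ surplus balls, and $\ell_r$ the number of these in urn 0. Then $M_r=6r-2D_r\ge2r$. The letter $C$ will denote various constants.

**Lemma 4.** *Uniformly in $r$ and $n$,*
$$\mathrm E\,|\xi_r-b_r|\le Cr^{-5/3}n^{-1/3}.\tag{6.1}$$
*For fixed $r$ we have $\Pr(D_r\ge2)=o(n^{-1/3})$. There is a single defect, lying in an ordinary urn, with probability $(\theta'_r+o(1))n^{-1/3}$. If urn 0 is present, there is a single defect, lying in urn 0, with probability $(\theta''_r+o(1))n^{-1/3}$. Here*
$$\theta''_r=6^{1/3}\,\frac{\Gamma(2r+\frac13)}{\Gamma(2r)},\qquad\theta'_r=\frac{2r-1}4\,\theta''_r.\tag{6.2}$$

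*Proof.* Let every urn receive balls at the times of a Poisson process of rate 1, and let $\lambda_k$ be the time of the $k$th surplus ball. By time $t$, the number of surplus balls in an ordinary urn has mean of order $\min(t^3,t)$ and variance at most a constant times its mean. By Chebyshev's inequality, an interval of length
$$a=C\max\bigl((k/n)^{1/3},\,k/n\bigr)$$
produces $k$ surplus balls with probability at least $\frac12$, even if the urns are empty at its start. Hence
$$\Pr(\lambda_k>ia)\le2^{-i}\qquad(i=1,2,\dots).\tag{6.3}$$
Before time $\lambda_{2r}$, defects arrive at rate at most $2r+1$, and balls in urn 0 at rate at most 1. Using also $D_r\le2r$, we deduce that
$$\mathrm E\,D_r\le Cr(r/n)^{1/3},\qquad\min(r,n)\,\mathrm E\,\ell_r\le Cr(r/n)^{1/3}.\tag{6.4}$$

This implies (6.1) for $r\le2$. For $r\ge3$, condition on the configuration after the $r$th pair, and let $n_i$ be its number of vertices of degree $i$. If that pair has no defect, then $|\xi_r-b_r|\le CD_r/r^3$. At most $4D_r$ half-edges lie outside the vertices of degree 3, so the pair has a defect with probability at most $CD_r/r$. By Lemma 1, such pairs contribute
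$$\frac{12(n_4+\ell_rn_3)}{M_r(M_r-1)(M_r-3)}$$
to the conditional mean of $\xi_r$. Since $n_4\le D_r$ and $n_3\le\min(2r,n)$, (6.1) follows from (6.4).

Now fix $r$. The arrival times of third balls are independent, with distribution function asymptotic to $t^3/6$ near zero. Thus the numbers $n\lambda_i^3/6$, for $i\le2r$, converge jointly to the first points of a unit Poisson process. By (6.3), the variables $n^{1/3}\lambda_i$ are uniformly integrable. The expected number of balls in urn 0, if present, is therefore $\mathrm E\,\lambda_{2r}\sim\theta''_rn^{-1/3}$.

Ordinary defects arrive at a rate equal to the number of ordinary urns with at least three balls. In the limit, the ratios $\lambda_i/\lambda_{2r}$ for $i<2r$ are the cube roots of $2r-1$ independent uniform variables, put in order. So the expected number of ordinary defects is asymptotic to
$$\sum_{i<2r}\mathrm E(\lambda_{2r}-\lambda_i)\sim\theta'_rn^{-1/3}.$$
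Finally, the bound on the arrival rate gives
$$\mathrm E\,D_r(D_r-1)\le4r(2r+1)\,\mathrm E(\lambda_{2r};\,D_r\ge1)=o(n^{-1/3}),$$
which turns these expectations into the stated probabilities. ∎

**Theorem 3.** *With $c$ as in (0.1),*
$$P_n=\frac{5\pi}{18}+\bigl(c+o(1)\bigr)n^{-1/3},\qquad P^*_n=\frac{5\pi}{18}-\bigl(5c+o(1)\bigr)n^{-1/3}.$$
*The total variation distance between $X_n$ and $X_\infty$ is of exact order $n^{-1/3}$.*

*Proof.* Consider three configurations of excess $r$, with respectively no defect, one vertex of degree 4, and one flag. All their other vertices have degree 3. Let $\pi_r,\pi'_r,\pi''_r$ be the respective probabilities that $B_2=\cdots=B_r=0$ in a random pairing, and put
$$v'_r=\theta'_r(\pi'_r-\pi_r),\qquad v''_r=\theta''_r(\pi''_r-\pi_r).$$
For fixed $R$, Theorem 1 and Lemma 4 give
$$P_n=\Bigl(\pi_R+\bigl(v'_R+o(1)\bigr)n^{-1/3}\Bigr)\prod_{r>R}(1-b_r)+O(R^{-2/3}n^{-1/3}),\tag{6.5}$$
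with an absolute constant in the $O$. The same holds for $P_n^*$ with $v'_R+v''_R$ in place of $v'_R$, because $B_1=0$ requires two defects. It remains to find the limits of $v'_r$ and $v''_r$.

Let $r\ge2$, $M=6r-2$, and
$$g_r=1-\frac5{(M-1)(M-5)}=\frac{(r-\frac13)(r-\frac43)}{(r-\frac12)(r-\frac76)}.$$
The vertex of degree 4 and the flag survive a backward step untouched with respective probabilities
$$\frac{(M-4)(M-7)}{M(M-3)}=\frac{\theta'_{r-1}}{\theta'_r},\qquad\frac{(M-1)(M-4)}{M(M-3)}=\frac{\theta''_{r-1}}{\theta''_r}.$$
Given survival, the step is not a birth with probability $g_r$. Otherwise the new configuration has no defect. The total birth probability is $b_r-\Delta_r$ in the first case. In the second it is
$$\frac{5(M-4)}{M(M-3)(M-5)}+\frac4{M(M-3)}=b_r+\frac{M-1}2\,\Delta_r.$$
Since $\theta''_r=12\theta'_r/(M-1)$, we obtain
$$v'_r=g_rv'_{r-1}+\theta'_r\Delta_r\pi_{r-1},\qquad v''_r=g_rv''_{r-1}-6\,\theta'_r\Delta_r\pi_{r-1}.$$
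Both sequences vanish at $r=1$, so $v''_r=-6v'_r$.

The first recurrence telescopes. We have $\pi_r=(1-b_r)\pi_{r-1}$, and by (4.1),
$$\Delta_r+\frac{2(1-b_r)}{M(M-1)}=\frac{2(M-4)}{(M-1)(M-3)(M-5)}=g_r\,\frac{\theta'_{r-1}}{\theta'_r}\,\frac2{(M-6)(M-7)}.$$
Hence the sequence $v'_r+2\theta'_r\pi_r/\bigl((6r-2)(6r-3)\bigr)$ is multiplied by $g_r$ at step $r$. It starts at $\theta'_1/6$, and its second term tends to zero. Therefore
$$\lim_{r\to\infty}v'_r=\frac{\theta'_1}6\prod_{r\ge2}g_r=\frac{6^{1/3}\,\Gamma(\frac73)}{24}\cdot\frac{\Gamma(\frac32)\,\Gamma(\frac56)}{\Gamma(\frac53)\,\Gamma(\frac23)}=c,$$
by the duplication formula. Let $n\to\infty$ and then $R\to\infty$ in (6.5).

The total variation distance is at least $P_n-5\pi/18$, and at most the sum of (6.1) over $r$. ∎

**7. Simple graphs.** To first order, forbidding loops and repeated edges has the opposite effect to adding flags. We make this precise through the factorial moments of the number of births, the approach of Janson [8].

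Let each ordered pair $\langle x,y\rangle$ arrive at rate $\frac12$ in continuous time. Restrict the process to a given set of $k$ ordinary vertices and their flags. In the multigraph, graph, and flagged processes, a birth that spans this set occurs at time $t$ with respective densities
$$q_kt^ke^{-k^2t/2},\qquad\widehat q_k(1-e^{-t})^ke^{-(k^2-3k)t/2},\qquad q^*_kt^ke^{-k^2t/2-kt}.\tag{7.1}$$
Here $q_k,\widehat q_k,q_k^*$ count the eligible components with a distinguished core edge. Multigraphs are weighted by the compensation factor of [9, §1].

Let $T=ze^T$ be the tree function. By [9, (3.7), (3.6), (4.10)], the exponential generating functions for connected multigraphs of excess 1, connected graphs of excess 1, and unicyclic multigraphs with a marked vertex are
$$\frac{T(3+2T)}{24(1-T)^3},\qquad\frac{T^4(6-T)}{24(1-T)^3},\qquad\frac T{2(1-T)^2}.$$
The marked vertex is the place where a flag is attached. In each case the term in $T^j$ accounts for cores with $j$ ordinary vertices and $j+1$ edges. Multiplying that term by $j+1$, we find that $q_k$, $\widehat q_k$, and $q_k^*-q_k$ have the generating functions
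$$\frac{T(2+3T)}{8(1-T)^4},\qquad\frac{T^4(10-6T+T^2)}{8(1-T)^4},\qquad\frac T{(1-T)^3}.$$

Thus the functions for $q,\widehat q,q^*$ all begin with $\frac58(1-T)^{-4}$, and their coefficients of $(1-T)^{-3}$ are $-1,-2,0$. By [9, (3.9)], $k!\,[z^k](1-T)^{-a}=O(k^{k+(a-1)/2})$ for fixed $a$, and this is the exact order when $a>0$. So $q_k$ is of order $k^{k+3/2}$, and $\widehat q_k+q_k^*-2q_k=O(q_k/k)$.

Let $\widehat w(k,t)$ and $w^*(k,t)$ be the ratios of the second and third densities in (7.1) to the first:
$$\widehat w=\frac{\widehat q_k}{q_k}\,e^{kt}\Bigl(\frac{\sinh(t/2)}{t/2}\Bigr)^k,\qquad w^*=\frac{q^*_k}{q_k}\,e^{-kt}.$$
We always have $\widehat w\le Ce^{3kt/2}$ and $w^*\le C$. If $kt\le1$ and $\sigma=k^{-1/2}+kt$, then
$$\widehat w=1+O(\sigma),\qquad w^*=1+O(\sigma),\qquad\widehat w+w^*=2+O(\sigma^2).\tag{7.2}$$

**Theorem 4.** *We have $\widehat P_n=5\pi/18+\bigl(7c+o(1)\bigr)n^{-1/3}$. Moreover, $\widehat P_n>\widehat P_{n+1}$ for all sufficiently large $n$.*

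*Proof.* Births on disjoint sets at specified times require the independent internal events in (7.1), and also that no edge has joined any of the sets to another ordinary vertex before its time. The latter condition is the same in all three processes. So ordered $l$-tuples of distinct multigraph births, of sizes $k_i$ at times $u_i/n$, have intensity
$$\rho_n=\frac{n(n-1)\cdots(n-K+1)}{n^{K+l}}\,e^{Q/n}\prod_{i=1}^l\frac{q_{k_i}}{k_i!}\,u_i^{k_i}e^{-k_iu_i},\tag{7.3}$$
where $K=\sum k_i$ and $Q=\frac12\sum_{i,j}k_ik_j\min(u_i,u_j)$. By inclusion and exclusion,
$$P_n=\sum_{l\ge1}\frac{(-1)^{l-1}}{(l-1)!}\sum_{k_1,\dots,k_l}\int\rho_n\,du_1\cdots du_l.\tag{7.4}$$
For $\widehat P_n$ (when $n\ge4$) and $P_n^*$, multiply the integrand by $\prod\widehat w(k_i,u_i/n)$ and $\prod w^*(k_i,u_i/n)$ respectively.

We need some moment bounds. By Theorem 2, $\mathrm E\,a^{X_n}$ is bounded for each fixed $a>1$. The same holds for $\widehat X_n$ by (1.1), and for $X_n^*$ because $w^*\le C$. The expected number of multigraph births of size $k$ is
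$$\frac{n(n-1)\cdots(n-k+1)}{(n-k/2)^{k+1}}\,\frac{q_k}{k^{k+1}}\le\frac{C\sqrt k}n\,e^{-k^3/(24n^2)},\tag{7.5}$$
as one sees by pairing opposite factors in the numerator. Their times have a gamma density with shape $k+1$ and rate $k(n-k/2)$. Under that density, $u-1$ has $L^p$ norm $O(k^{-1/2}+k/n)$ for every fixed $p\ge1$. Summing over all multigraph births, we get
$$\mathrm E\sum k_i^p=O(n^{2p/3}),\qquad\mathrm E\sum\bigl(k_i|u_i-1|\bigr)^p=O(n^{p/3}),\qquad\mathrm E\sum\sigma_i^{5/2}=O(n^{-5/6}).\tag{7.6}$$

Let $N\le n\le2N$. In all three processes, births with $k>N^{3/4}$ or $u>\log^2N$ have probability smaller than any power of $N$. This follows from (7.5) and the gamma tail. For graphs, the factor $e^{3kt/2}$ only lowers the rate to $k(n-k/2-3/2)$, which changes (7.5) by a bounded factor. The probability of more than $\log N$ births is similarly small. By the Cauchy–Schwarz inequality, we may therefore restrict each version of (7.4) to
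$$l\le\log N,\qquad k_i\le N^{3/4},\qquad u_i\le\log^2N,\tag{7.7}$$
with error $O(N^{-2})$.

In this range (7.2) gives $\prod\widehat w+\prod w^*-2=O\bigl(C^l\sum\sigma_i^2\bigr)$. Hence, by Hölder's inequality and (7.6),
$$|\widehat P_n+P_n^*-2P_n|\le\mathrm E\Bigl(C^{X_n}\sum\sigma_i^2\Bigr)+O(n^{-2})=O(n^{-2/3}).$$
The first assertion now follows from Theorem 3.

For the second, define $F(x)$ for real $x\in[N,2N]$ by the sum (7.4), restricted to (7.7), with integrand $\rho_x\bigl(\prod\widehat w(k_i,u_i/x)-1\bigr)$. At integers, $F(n)=\widehat P_n-P_n+O(N^{-2})$. Apart from a term independent of $x$,
$$\log\rho_x=-l\log x+\frac{Q-\binom K2}x+\sum_{i<K}\Bigl(\log\Bigl(1-\frac ix\Bigr)+\frac ix\Bigr).$$
For $j=1,2$, its $j$th derivative is $O(N^{-j}\Lambda)$, where
$$\Lambda=l+\frac{K^3}{N^2}+\frac KN\sum_ik_i|u_i-1|.$$
In the range (7.7) we have $\Lambda=o(N)$, so $\rho_x\le C\rho_n$ when $|x-n|\le1$. For $j=0,1,2$, the $j$th derivative of $\prod\widehat w-1$ is $O\bigl(N^{-j}C^l\sum\sigma_i\bigr)$.

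When $\Lambda$ is evaluated on the set of all births, all its moments are bounded, by (7.6). Thus Hölder's inequality gives
$$|F''(x)|\le N^{-2}\,\mathrm E\Bigl(C^{X_n}\Lambda^2\sum\sigma_i\Bigr)=O(N^{-7/3}).$$
At integers we know that $F(n)=(6c+o(1))n^{-1/3}$. Apply Taylor's formula between $N$ and $\lfloor(1+\epsilon)N\rfloor$, let $N\to\infty$, and then let $\epsilon\to0$. This shows that $F'(N)=-(2c+o(1))N^{-4/3}$. Consequently
$$\widehat P_N-\widehat P_{N+1}=(P_N-P_{N+1})+\bigl(2c+o(1)\bigr)N^{-4/3},$$
which is positive for large $N$ by Theorem 2. ∎

**8. The limiting path has a memory.** Following [9], write $[r_1,r_2,\dots]$ when there are $r_j$ complex components of excess $j$. As the excess grows, these symbols trace a path. Theorems 10 and 16 of [9] assert that the path converges to a Markov chain. This needs correction.

**Theorem 5.** *For fixed $R$, the path of the multigraph process up to excess $R$ converges in distribution to the path of a random pairing of $2R$ vertices of degree 3. In the limit,*
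$$\Pr\bigl(\text{visits }[0,1]\bigm|\text{visits }[1,1]\bigr)=\frac13,\qquad\Pr\bigl(\text{visits }[0,1]\bigm|\text{visits }[0,2]\bigr)=\frac{24}{55}.$$
*Hence the limit is not a Markov chain.*

*Proof.* The convergence follows from Lemma 1, since $\Pr(D_R>0)\to0$. The symbol $[0,2]$ can be reached only from $[1,1]$, so the two probabilities would be equal for any Markov chain.

A 3-regular multigraph of type $[1,1]$ has components with three and six edges. It comes from $[0,1]$ exactly when the last edge is in the smaller one. This has probability $\frac13$.

Next consider a random pairing of four vertices of degree 3. It has $\frac{12}{11}$ loops on average. With probability $\frac5{77}$ it is disconnected, and then it has $\frac{12}5$ loops on average. So, given that it is connected, the mean number of loops is 1. Its bridges are then exactly the edges leading to loops, and the last of its six edges is a loop or a bridge with probability $\frac13$.

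If such an edge is deleted, four of the other five edges lie in the core of the remaining complex component. If any other edge is deleted, all five do. The birth is the last edge of that core. Thus it is the fourth edge with probability $\frac1{15}$, and otherwise the fifth.

Type $[0,2]$ consists of two such components, with their edge orders interleaved uniformly. The path visits $[0,1]$ exactly when the component containing the last edge is born after the other is complete. This has probability
$$\frac{14}{15}\cdot\frac5{11}+\frac1{15}\cdot\frac5{11}\cdot\frac4{10}=\frac{24}{55}.\qquad∎$$

The argument in [9, §17] shows that conditioning on the past multiplies the overall generating function by a constant. But conditioning also changes the relative sizes of the components, in favor of the one that gained the latest unit of excess. The limiting chance of a birth is $b_r$ whatever the past may be. So the $5\pi/18$ theorem and the limit law for the number of births are unaffected, as Theorem 3 confirms.

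**9. Open problems.** For simple graphs we have proved monotonicity only when $n$ is large. Since two complex components need eight vertices, $\widehat P_n=1$ for $n\le7$. Is $\widehat P_n$ strictly decreasing from $n=7$ onward?

The proof of Theorem 1 remains valid when the endpoints of the edges are drawn independently from any distribution on a finite set, provided that the balls are drawn from the same distribution. Is $5\pi/18$ a lower bound in all these models?

Finally, Theorem 2 concerns the total number of births. Is the greatest number of complex components present at one time also stochastically increasing in $n$? Its limiting distribution should now be computed from the random pairings of Theorem 5.
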